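# Certified Bader charges from the variational quantum eigensolver with improved accuracy and optimal measurement cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader charges of periodic systems can be computed from many-body wave functions prepared with the variational quantum eigensolver (VQE), but this has so far been done without error control. We derive an explicit error bar that does not require locating any zero-flux surface. We then prove that, to first order, a change of the Bader charge is a change of the expectation value of one one-body operator. Our main hypothesis is a sign condition on the Laplacian of the density at its critical points, which permits degenerate points and the saddle connections that crystal symmetry can enforce. This operator yields two improved estimators. The first reduces the charge error at energy tolerance $\delta$ from order $\delta^{1/2}$ to order $\delta^{(1+\theta)/2}$, where $\theta>0$ is set by the Hessians of the density and can approach $1$. The second attains the smallest asymptotic mean squared error of any quantum measurement, including the constant. All results are analytical.

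## 1 Introduction

Atomic charges summarize the electronic structure of a material in a few chemically meaningful numbers. Bader's definition assigns to each atom the region from which steepest ascent of the electronic density leads to its nucleus [1]. Since only the density enters, the definition applies equally to density functional theory (DFT) and to many-body calculations.

Schultheis, Rehn, and Breuil [2] used this to compute Bader charges of doped MgH₂ and transition-metal oxides. They solve an active-space Hamiltonian built from Kohn-Sham orbitals with VQE [3] and pass the resulting density to a Bader analysis. They judge the accuracy by comparison with complete active space configuration interaction (CASCI). The charges agree within 0.003 e for the oxides, but differ by 0.04 e for MgH₂:Ni, where VQE did not fully converge. Such a comparison is unavailable once the active space is too large for CASCI. Skogh et al. [4] analyzed the topology of densities measured on quantum hardware. Recent shadow protocols estimate reduced density matrices with optimal scaling [5, 6]. None of these works bounds the error of a Bader charge.

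The difficulty is that the Bader regions move with the density. Cioslowski and Stefanov [7] derived equations for this motion, assuming that it is differentiable. Chen, Genovese, and Wasserman [8] proved that the boundaries move by at most a constant times the change of the gradient. They assume a Morse-Smale function and a further Hessian condition along the boundaries. The Morse-Smale assumption is restrictive for crystals, where mirror planes can force gradient paths to connect saddles of equal index.

In this work, we replace the direct evaluation of Ref. [2] by a method with proven accuracy and cost. We obtain:

1. An explicit error bar for all densities compatible with a given uncertainty in the reduced density matrix (Theorem 1).
2. Differentiability of the Bader charge with a quantitative remainder, without the Morse-Smale assumption (Theorem 2).
3. The exact leading worst-case error of direct evaluation, and an estimator of strictly higher order (Theorem 3).
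4. A measurement protocol whose asymptotic cost cannot be improved (Theorem 4).

Several tools are borrowed. Occupation measures were used for regions of attraction by Henrion and Korda [9]. Our growth estimate is an application of Yomdin's theorem [10] in the spirit of Kozlovski [11], and our flux through a rough boundary is analogous to that of Harrison and Norton [12]. Finite-field differentiation [13] and two-stage quantum estimation [14] are standard. Theorem 2 is what makes these last two techniques provably applicable to Bader charges.

## 2 Theory

In this section we introduce the density, its gradient flow, and the hypothesis of our main theorems.

We use atomic units and regard the periodic cell as a torus $\mathbb T$. For Hermitian matrices we write $A\cdot B=\sum_{tu}A_{tu}B_{tu}$. The operator norm is $\|A\|$ and the trace norm is $\|A\|_1$, so that $|A\cdot B|\le\|A\|_1\|B\|$. The letters $C$, $c$, and $\kappa$ denote positive constants that may depend on the system and the orbitals.

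### 2.1 Density and reduced density matrix

Let $\psi_1,\dots,\psi_M$ be smooth orthonormal active orbitals, such as finite sums of plane waves. We define $P_{tu}=\psi_t^*\psi_u$ and $\hat E_{tu}=\sum_\sigma\hat a^\dagger_{t\sigma}\hat a_{u\sigma}$. The one-electron reduced density matrix (1-RDM) is $\gamma_{tu}=\langle\hat E_{tu}\rangle$, and the density is

$$\rho_\gamma=\rho_{\rm frozen}+\gamma\cdot P ,\tag{1}$$

where the frozen-orbital density is smooth. A Hermitian matrix $A$ defines the one-body operator $\hat A=\sum_{tu}A_{tu}\hat E_{tu}$, with $\langle\hat A\rangle=A\cdot\gamma$.

### 2.2 Gradient paths and cores

Let $\phi_\tau$ be the flow of $\dot{\mathbf r}=\nabla\rho(\mathbf r)$. We call open sets $U_I$ *cores* if they have smooth boundaries and disjoint closures, and $\nabla\rho$ points strictly inward on each boundary. A path that enters a core stays in it. We write $K=\mathbb T\setminus\bigcup_IU_I$.

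The Bader region $B_I$ is the set of points whose path enters $U_I$, and the Bader charge is

$$Q_I=\int_{B_I}\rho\,\mathrm d\mathbf r .\tag{2}$$

If $U_I$ is a small ball around a nondegenerate maximum, this is the usual definition. A core may also enclose the shell of maxima that a pseudopotential can produce around a nucleus.

We keep the sets $U_I$ fixed and use Eqs. (1) and (2) to define $Q_I(\gamma)$ for every Hermitian $\gamma$. This function is bounded on bounded sets. We fix one atom and write $Q=Q_I$ and $B=B_I$.

### 2.3 Occupation density

Transporting the density along its own flow gives

$$\rho^{(\tau)}=J_\tau\,\rho\circ\phi_{-\tau},\qquad J_\tau=\det D\phi_{-\tau}=\exp\Big(-\int_0^\tau(\nabla^2\rho)\circ\phi_{-\tau'}\,\mathrm d\tau'\Big).\tag{3}$$

The continuity equation shows that $\mu_T=\int_0^T\rho^{(\tau)}\mathrm d\tau$ satisfies

$$\nabla\cdot(\mu_T\nabla\rho)=\rho-\rho^{(T)}.\tag{4}$$

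Where the limit exists, we call $\mu=\lim_{T\to\infty}\mu_T$ the *occupation density*.

### 2.4 Regular densities

A bond point is a critical point with two negative Hessian eigenvalues and one positive eigenvalue. The two branches of its unstable manifold are its bond paths. We call a density *regular* if every critical point in $K$ is of one of two types:

- **Closed-shell:** $\nabla^2\rho>0$. The point may be degenerate and need not be isolated.
- **Shared:** it is a bond point with $\nabla^2\rho\le0$, and both of its bond paths enter cores.

The names follow the classification of interactions by Bader and Essén [15]. Nothing is assumed inside the cores.

Let $\ell=\max(0,-\lambda_{\min})$, where $\lambda_{\min}$ is the lowest Hessian eigenvalue of $\rho$. We define

$$\theta_*=\min\Big\{1,\ \inf_{\text{closed-shell points}}\frac{\nabla^2\rho}{\ell}\Big\},\tag{5}$$

where division by zero gives $\infty$. The closed-shell points form a compact set (Appendix B.1), so $\theta_*>0$. A closed-shell bond point with eigenvalues $\lambda_1\le\lambda_2<0<\lambda_3$ does not lower $\theta_*$ below $1$ if $\lambda_3\ge2|\lambda_1|+|\lambda_2|$.

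## 3 Variational quantum eigensolver

Let $\hat H$ be the active-space Hamiltonian in a sector of fixed electron number and spin projection. Its eigenstates and energies are $\Psi_k$ and $E_k$, and we assume a gap $\Delta=E_1-E_0>0$. We say that VQE reaches *tolerance* $\delta$ if its energy is within $\delta$ of the ground-state energy. No particular ansatz is assumed.

Direct evaluation returns $Q(\gamma)$ for the 1-RDM $\gamma$ of the VQE state. Our estimators add a correction. We fix a basis $e_1,\dots,e_{M^2}$ of the Hermitian matrices and a step $d$, and define a Hermitian matrix $V$ by

$$V\cdot e_j=\frac{Q(\gamma+d\,e_j)-Q(\gamma)}{d}.\tag{6}$$

**Finite-field estimator.** We fix an integer $p\ge1$ and set $d=\delta^{1/2}$ and $\lambda=\delta^{1/(2p+1)}$. Let $\tilde E(x)$ be the VQE energy of $\hat H+x\hat V$, obtained with tolerance $\delta$. We return

$$Q_{\rm ff}=Q(\gamma)-V\cdot\gamma+\sum_{j=1}^p\omega_j\frac{\tilde E(j\lambda)-\tilde E(-j\lambda)}{\lambda}.\tag{7}$$

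Here $\omega_j=(-1)^{j+1}(p!)^2/[j\,(p-j)!\,(p+j)!]$ are the central-difference weights of order $2p$.

**Two-stage estimator.** Given $n$ copies of a state, we divide $m=\lceil n/\ln n\rceil$ of them as evenly as possible among the observables $\hat e_j$. The sample means determine a pilot estimate $\gamma$. We form $V$ with $d=m^{-1/2}$ and measure $\hat V$ on the remaining copies. With $\bar V$ the sample mean of these measurements, we return

$$Q_{\rm ts}=Q(\gamma)-V\cdot\gamma+\bar V .\tag{8}$$

## 4 Computational cost and limitations

Both estimators need $M^2+1$ classical Bader analyses. We treat these as exact, and their error can be bounded by Theorem 1 with $\eta=0$.

The finite-field estimator needs $2p$ additional VQE runs per atom, independently of $M$. These runs differ from the original only in the one-electron matrix elements.

The second stage of the two-stage estimator uses a single circuit. In the eigenorbitals of $V$, the operator $\hat V$ is a weighted sum of occupation numbers. It is therefore measured by a network of Givens rotations of depth $O(M)$ [16], followed by readout of all qubits.

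Theorem 1 is non-asymptotic. Theorems 2 to 4 are asymptotic for a fixed system, and we do not control how their remainders grow with its size. All errors refer to the chosen orbital space. The frozen-core error is included only if that space is the full basis and $\delta$ is measured from its ground state.

## 5 Bader charges

### 5.1 A certified error bar

The zero-flux property implies $\int_B\nabla\cdot(w\nabla\rho)=0$ for every smooth function $w$. We may therefore subtract such a divergence from the density without changing its Bader charges. A good choice of $w$ moves almost all charge into the cores, after which the positions of the surfaces no longer matter.

**Theorem 1.** Let $\gamma$ be Hermitian and $\eta\ge0$. Suppose that $-\nu\cdot\nabla\rho_\gamma>\eta\|\nu\cdot\nabla P\|_1$ on the boundary of every core, where $\nu$ is the outward normal. For any smooth real function $w$, define

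$$g=\rho_\gamma-\nabla\cdot(w\nabla\rho_\gamma),\qquad G=P-\nabla\cdot(w\nabla P).$$

Then every Hermitian $\gamma'$ with $\|\gamma'-\gamma\|\le\eta$ satisfies

$$\Big|Q(\gamma')-\int_{U_I}g\Big|\le\int_K|g|+\eta\Big(\Big\|\int_{U_I}G\Big\|_1+\int_K\|G\|_1\Big).\tag{9}$$

For $w=\mu_T$, the first term on the right tends to zero as $T\to\infty$ whenever almost every path enters a core. If $\nabla^2\rho_\gamma>0$ at every critical point in $K$, that term is $O(e^{-\kappa T})$ and the coefficient of $\eta$ is bounded uniformly in $T$.

Equation (9) does not require regularity and contains only integrals of known functions over fixed domains. For a VQE state with tolerance $\delta$, the CASCI 1-RDM lies within

$$\eta=2\sqrt{\delta/\Delta}\tag{10}$$

of the VQE 1-RDM. Given bounds on $\delta$ and $\Delta$, Eq. (9) thus encloses the CASCI charge without a CASCI calculation. Any sampling error is added to $\eta$. See Appendices A and C for the derivations.

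### 5.2 The Bader operator

**Theorem 2.** Let $\rho_{\gamma_0}$ be regular. There is a Hermitian matrix $W$ such that, for every $0<\theta<\theta_*$ and all Hermitian $s$ in a bounded set,

$$\big|Q(\gamma_0+s)-Q(\gamma_0)-W\cdot s\big|\le C\|s\|^{1+\theta}.\tag{11}$$

If there are no shared points, then

$$W_{tu}=\int_B\psi_t^*\psi_u\,\mathrm d\mathbf r-\oint_{\partial B}\mu\;\nu\cdot\nabla(\psi_t^*\psi_u)\,\mathrm dS .\tag{12}$$

We call $\hat W$ the *Bader operator*. The first term of Eq. (12) is the familiar atomic overlap matrix, and the second accounts for the motion of the surfaces. Appendix B gives the proof, defines the surface integral for rough boundaries, and provides the formula with shared points.

In particular, the charge remains differentiable when the pattern of bond paths changes through closed-shell critical points.

Two examples, with period $2\pi$ in $x$, unit cross-section, and slabs as cores, illustrate the theorem.

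- For $\rho=A-\cos2x+s\sin x$ with $A>1$, the surfaces lie at $\sin x=-s/4$. The region around $x=\pi/2$ has $\mathrm dQ/\mathrm ds=2+(A-1)/2$ at $s=0$. This agrees with Eq. (12), since $\mu=(A-1)/4$ on both surfaces. The surface term can thus exceed the overlap term.
- For $\rho=1+\sin^4x+s\sin x$, the surfaces lie at $\sin x=-(s/4)^{1/3}$, and $Q$ changes as $s^{1/3}$. The closed-shell condition therefore cannot be weakened to $\nabla^2\rho\ge0$.

## 6 Results

### 6.1 Accuracy at a given energy tolerance

**Theorem 3.** Let the ground state $\Psi_0$ have 1-RDM $\gamma_0$ and a regular density. Let $0<\theta<\theta_*$ and define

$$R=\sum_{k\ge1}\frac{|\langle\Psi_k|\hat W|\Psi_0\rangle|^2}{E_k-E_0}.$$

As $\delta\to0$, the largest error of direct evaluation over all states with tolerance $\delta$ is

$$\sup|Q(\gamma)-Q(\gamma_0)|=2\sqrt{R\delta}+O\big(\delta^{(1+\theta)/2}\big).\tag{13}$$

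For all such states, the finite-field estimator satisfies

$$|Q_{\rm ff}-Q(\gamma_0)|=O\big(\delta^{(1+\theta)/2}+\delta^{2p/(2p+1)}\big).\tag{14}$$

Equation (14) also holds if $\gamma$ has a sampling error of order $\sqrt\delta$.

Unless $R=0$, direct evaluation is accurate only to order $\sqrt\delta$ in the worst case. Two additional VQE runs improve this order for every regular density, and they give order $\delta^{2/3}$ when $\theta_*>1/3$. When $\theta_*=1$, every exponent below $1$ is reached with a fixed number of runs. A charge accuracy $\varepsilon$ then requires an energy tolerance close to $\varepsilon$ instead of $\varepsilon^2$. The derivation is in Appendix C.

### 6.2 Measurement cost

**Theorem 4.** Let $\Psi$ be a state with a regular density and Bader operator $\hat W$, and let $\sigma^2$ be the variance of $\hat W$ in $\Psi$. Fix $b>0$. For an estimator using $n$ copies, let $\mathcal R_n$ be its largest mean squared error over states within distance $b/\sqrt n$ of $\Psi$.

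(i) The two-stage estimator, which uses no knowledge of $\Psi$ beyond the cores, satisfies $n\mathcal R_n\to\sigma^2$.

(ii) Every estimator, based on any joint measurement of the $n$ copies, satisfies

$$\liminf_{n\to\infty}n\mathcal R_n\ge\frac{\sigma^2}{1+\pi^2/(4b^2)} .\tag{15}$$

Since $b$ is arbitrary, the optimal number of shots for root-mean-square error $\varepsilon$ is $(1+o(1))\,\sigma^2/\varepsilon^2$ when $\sigma>0$. The lower bound includes shadow protocols and entangled measurements. The derivation is in Appendix D.

For comparison, consider estimating the entries of $\gamma$ one at a time. Take a closed-shell determinant with real occupied orbitals $i$ and virtual orbitals $a$. Each $\hat E_{ia}+\hat E_{ai}$ has variance $2$. With $n_{ia}$ shots for this entry, the leading variance of the charge is

$$\sum_{ia}\frac{2W_{ia}^2}{n_{ia}}\ge\frac2n\Big(\sum_{ia}|W_{ia}|\Big)^2,\qquad\text{whereas}\qquad\sigma^2=2\sum_{ia}W_{ia}^2 .$$

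Even against the best allocation of shots, our protocol saves the factor $(\sum|W_{ia}|)^2/\sum W_{ia}^2$. This factor lies between $1$ and the number of occupied-virtual pairs, which is $25$ for a (10e, 10o) active space.

### 6.3 Transition metal oxides

Reference [2] finds no general relation between the charge shifts and the weights of excited determinants. Equation (11) indicates why. A single excitation changes $\gamma$ to first order in its amplitude, whereas a double excitation does so only to second order. The two kinds of weight are therefore not comparable.

Moreover, single excitations can be absorbed into the orbitals [17]. Let a singlet have coefficient $c_0$ for the reference, $c_1$ for each of the two excitations $i\to a$, and $c_2$ for $ii\to aa$. In the reference determinant, replace $\psi_i$ by $\cos\vartheta\,\psi_i+e^{i\varphi}\sin\vartheta\,\psi_a$. For a suitable $\varphi$, the overlap with the singlet is at least

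$$|c_0|\cos^2\vartheta+2|c_1|\sin\vartheta\cos\vartheta-|c_2|\sin^2\vartheta .$$

Its maximum over $\vartheta$ is $\tfrac12(|c_0|-|c_2|)+\big[\tfrac14(|c_0|+|c_2|)^2+|c_1|^2\big]^{1/2}$.

We insert the weights published in Table 1 of Ref. [2]. Where $c_2$ is not listed, we bound its weight by the total unlisted weight.

| System | Weight of $c_0$ | Weight of $c_1$ | Weight of $c_2$ | Weight of one rotated determinant |
|---|---|---|---|---|
| TiO₂ | 91.79% | 4.00% | 0.13% | ≥ 99.3% |
| RhO₂ | 88.49% | 4.88% | ≤ 0.52% | ≥ 97.3% |
| MoO₂ | 86.65% | 5.31% | ≤ 1.79% | ≥ 95.7% |

Most of the excited weight in these three states is thus an orbital rotation. This suggests that their charge shifts are largely mean-field relaxation. Establishing that would require evaluating $W$.

## 7 Discussion

We have extended the many-body Bader analysis of Ref. [2] by a certified error bar, a higher order of accuracy in the VQE tolerance, and an asymptotically optimal measurement protocol. All three follow from adding a divergence to the density that leaves its Bader charges unchanged. This removes the need to follow the zero-flux surfaces through saddle connections and degenerate critical points.

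We have performed no simulations. Regularity is a natural hypothesis for ionic oxides and hydrides, and it can be checked from the critical points and bond paths, but we have not checked it for the materials of Ref. [2]. We have also not evaluated $R$, $\sigma$, or the right side of Eq. (9) for them. Whether $\theta_*$ is the best exponent, and how $\sigma$ grows with the active space, are left for future work.

# Appendix

## A Error bar derivation

Let $\chi$ be the indicator function of the open set $B$. We choose a smooth $f$ with $0\le f\le1$ that is supported in $B$ and equals $1$ on $U_I$. The functions $f_k=f\circ\phi_k$ converge pointwise to $\chi$.

**Lemma 1.** For bounded $w$, we have $\int w\,\nabla f_k\cdot\nabla\rho\to0$. If the distributional divergence $\nabla\cdot(w\nabla\rho)$ is also bounded, then $\int_B\nabla\cdot(w\nabla\rho)=0$.

*Proof.* Differentiating along the flow gives $\nabla f_k\cdot\nabla\rho=(\nabla f\cdot\nabla\rho)\circ\phi_k$, which is uniformly bounded. At each point it vanishes for large $k$, because the path either enters $U_I$ or never meets the support of $f$. Dominated convergence gives the first claim. Integration by parts and $f_k\to\chi$ give the second. ∎

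**Lemma 2.** For every $\epsilon>0$, we have $\int_{\mathbb T}\|D\phi_\tau\|\le C_\epsilon e^{\epsilon|\tau|}$ for all real $\tau$.

*Proof.* Yomdin's theorem [10] states that, for a $C^\infty$ diffeomorphism $F$ of a compact manifold and a compact $C^\infty$ submanifold $S$,

$$\limsup_{k\to\infty}k^{-1}\ln\operatorname{vol}(F^kS)\le h_{\rm top}(F).$$

We take $F=\phi_{\pm1}\times\mathrm{id}$ on $\mathbb T\times\mathbb T$ and let $S$ be the diagonal. Since $\rho$ is strictly monotone along nonconstant paths, every invariant probability measure is carried by fixed points. The variational principle then gives $h_{\rm top}(F)=0$. Finally,

$$\operatorname{vol}(F^kS)=\int\sqrt{\det(1+D\phi_{\pm k}^{\mathsf T}D\phi_{\pm k})}\ge\int\|D\phi_{\pm k}\|.$$

Noninteger times contribute a bounded factor. ∎

**Lemma 3.** Let $\rho_s=\rho+s\cdot P$, and let $F_s(\mathbf r)$ be continuous in $(\mathbf r,s)$. Suppose that $F_0>0$ at all critical points of $\rho$ in a compact set $K'$. For small $s$, every gradient path of $\rho_s$ that stays in $K'$ for a time $\tau$ satisfies $\int F_s\,\mathrm d\tau'\ge\kappa\tau-C$.

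*Proof.* By compactness, $F_s+A|\nabla\rho_s|^2\ge\kappa$ on $K'$ for some $A,\kappa>0$ and all small $s$. Along a path, the time integral of $|\nabla\rho_s|^2$ is at most $\max\rho_s-\min\rho_s$. ∎

*Proof of Theorem 1.* The boundary condition makes the $U_J$ cores for $\rho_{\gamma'}$. Let $B'$ be the corresponding Bader region of atom $I$. Lemma 1, applied to $\rho_{\gamma'}$, gives

$$Q(\gamma')=\int_{B'}\big[g+G\cdot(\gamma'-\gamma)\big].$$

Since $U_I\subset B'\subset U_I\cup K$, Eq. (9) follows.

For $w=\mu_T$, Eq. (4) gives $g=\rho^{(T)}$. Thus $\int_K|g|$ is the integral of $|\rho_\gamma|$ over the points that have not reached a core by time $T$. It tends to zero if almost every path enters a core.

Now suppose that the Laplacian is positive at all critical points in $K$. Backward paths from $K$ stay in $K$, so Lemma 3 gives $J_\tau\le Ce^{-\kappa\tau}$ there. Hence $\int_K|g|=O(e^{-\kappa T})$, and $\mu_T$ is bounded on $K$ uniformly in $T$. Differentiating Eq. (3) yields

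$$|\nabla\rho^{(\tau)}|\le CJ_\tau\Big(\|D\phi_{-\tau}\|+\int_0^\tau\|D\phi_{-\tau'}\|\,\mathrm d\tau'\Big).$$

Lemma 2 with $\epsilon<\kappa$ shows that $\int_K|\nabla\mu_T|$ is uniformly bounded. So is $\int_K\|G\|_1$. Finally, $\int_{U_I}G=\int_{U_I}P-\oint_{\partial U_I}\mu_T\,\nu\cdot\nabla P$ involves $\mu_T$ only on $K$. ∎

## B Bader operator derivation

In this section we prove Theorem 2. We write $\rho=\rho_{\gamma_0}$, $h_s=s\cdot P$, and $\rho_s=\rho+h_s$. An index $s$ marks quantities belonging to $\rho_s$. Since $Q$ is bounded on bounded sets, it suffices to treat small $s$. We fix $\alpha$ with $\theta<\alpha<\theta_*$.

### B.1 Shared points

An accumulation point of shared points would be a degenerate critical point in $K$ with $\nabla^2\rho\le0$, which regularity excludes. There are therefore finitely many shared points. They are isolated, so the closed-shell points form a compact set.

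Let $\mathcal A$ be the compact union of the closed cores, the shared points, and their bond paths.

Near a shared point $q$, the stable manifold theorem with parameters [18] provides coordinates $(y_s,z_s)\in\mathbb R^2\times\mathbb R$ that depend smoothly on $s$. In them, the stable manifold is $z_s=0$ and the unstable manifold is $y_s=0$. Within a small box, $|y_s|$ decreases and $|z_s|$ grows at an exponential rate of at least $c$.

A path starting near $q$ with $z_s\ne0$ therefore leaves the box close to one of the two bond paths. By continuous dependence, it follows that bond path into a core in bounded time. For small $s$, this has two consequences.

**(a)** There are balls $N_q$ around the shared points, with disjoint closures, on which $\chi_s=\chi_q^\pm$ for $\pm z_s>0$. Here $\chi_q^\pm\in\{0,1\}$ records whether the corresponding bond path ends in $U_I$. A path from $N_q$ reaches a core within time $C+c^{-1}\ln(1/|z_s|)$.

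**(b)** For every neighborhood $O$ of $\mathcal A$, there are smaller open balls $N_q'$ whose forward paths stay in $O$.

We choose a smooth cutoff $\zeta$ that vanishes near $\mathcal A$ and satisfies

$$Z:=\operatorname{supp}(1-\zeta)\subset\bigcup_qN_q\cup\bigcup_JB_J .$$

Let $O\subset Z$ be a compact neighborhood of $\mathcal A$ disjoint from $\operatorname{supp}\zeta$. By (b), backward paths from $\mathbb T\setminus O$ stay in the compact set $K'=K\setminus\bigcup_qN_q'$. All critical points of $\rho$ in $K'$ are closed-shell.

### B.2 Regularity of the occupation density

Along a backward path from $\mathbf r\notin O$, define $\Lambda_\tau=\exp\int_0^\tau\ell_s\,\mathrm d\tau'\ge1$. By Eq. (5), Lemma 3 applies to $F_s=\nabla^2\rho_s-\alpha\ell_s$. It gives

$$J_\tau\Lambda_\tau^\alpha\le Ce^{-\kappa\tau}.\tag{16}$$

Thus $\mu_s$ converges uniformly outside $O$. By Eq. (4), it satisfies $\nabla\cdot(\mu_s\nabla\rho_s)=\rho_s$ there in the sense of distributions.

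Write $\rho_s$ as the difference of $\rho_s+C$ and $C$, with $C$ so large that both are at least $1$. Let $X_\tau$ be $J_\tau$ times either function, evaluated at the endpoint of the backward path. Then $\rho_s^{(\tau)}$ is a difference of two such positive functions.

A variation $\mathbf v$ of the backward path obeys $\mathrm d|\mathbf v|/\mathrm d\tau\le\ell_s|\mathbf v|+C\|\mathrm ds\|$. By Grönwall's inequality, the derivative of its endpoint with respect to $(\mathbf r,s)$ is at most $C(1+\tau)\Lambda_\tau$. It follows that $|\nabla_{\mathbf r,s}\ln X_\tau|\le C(1+\tau)^2\Lambda_\tau$. Using Eq. (16),

$$|\nabla_{\mathbf r,s}X_\tau^{1/\alpha}|\le C(1+\tau)^2(J_\tau\Lambda_\tau^\alpha)^{1/\alpha}\le C(1+\tau)^2e^{-\kappa\tau/\alpha}.$$

Since $|x^\alpha-x'^\alpha|\le|x-x'|^\alpha$, the function $X_\tau$ is locally $\alpha$-Hölder in $(\mathbf r,s)$ with constant $C(1+\tau)^{2\alpha}e^{-\kappa\tau}$. This is integrable in $\tau$.

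Hence $w_s=\zeta\mu_s$ is $\alpha$-Hölder in $(\mathbf r,s)$. The same holds for

$$g_s:=\rho_s-\nabla\cdot(w_s\nabla\rho_s)=(1-\zeta)\rho_s-\mu_s\nabla\zeta\cdot\nabla\rho_s ,\tag{17}$$

which is supported in $Z$.

The difference $w_s-w_0$ is bounded in $C^\alpha$ and has supremum norm $O(\|s\|^\alpha)$. Interpolation with $\beta=\alpha-\theta$ gives

$$\|w_s-w_0\|_{C^\beta}\le C\|s\|^\theta .\tag{18}$$

### B.3 Flux through the boundary

Here we use only the unperturbed flow. We first show that

$$\|f_k-\chi\|_{L^1}\le Ce^{-ck}.\tag{19}$$

The two functions differ only at points that have not reached a core by time $k$. We split these points according to their position at an earlier time $\tau$.

- Those outside $O$ at time $\tau$ have volume at most $\int_{\mathbb T\setminus O}J_\tau\le Ce^{-\kappa\tau}$.
- By (a) and the compactness of $O\setminus\bigcup_qN_q$, the points of $O$ that need more than time $k-\tau$ to reach a core have volume at most $Ce^{-c(k-\tau)}$. Their preimage under $\phi_\tau$ is larger by a factor of at most $e^{L\tau}$, where $L=\max|\nabla^2\rho|$.

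Choosing $\tau$ as a sufficiently small fixed fraction of $k$ proves Eq. (19), with a smaller $c$.

Next, let $\mathbf v$ be a $C^\beta$ vector field and $\mathbf v_a$ its mollification at scale $a$. Then

$$\|\mathbf v-\mathbf v_a\|_\infty\le Ca^\beta\|\mathbf v\|_{C^\beta},\qquad\|\nabla\cdot\mathbf v_a\|_\infty\le Ca^{\beta-1}\|\mathbf v\|_{C^\beta}.$$

We use Lemma 2 for the term with $\mathbf v-\mathbf v_a$. For the term with $\mathbf v_a$, we integrate by parts and use Eq. (19). This gives

$$\Big|\int\nabla(f_{k+1}-f_k)\cdot\mathbf v\Big|\le C\big(e^{\epsilon k}a^\beta+e^{-ck}a^{\beta-1}\big)\|\mathbf v\|_{C^\beta}.$$

With $a=e^{-ck}$ and $\epsilon=c\beta/2$, the right side is summable in $k$. Therefore

$$\Phi(\mathbf v):=-\lim_{k\to\infty}\int\nabla f_k\cdot\mathbf v\quad\text{exists, and}\quad|\Phi(\mathbf v)|\le C\|\mathbf v\|_{C^\beta}.\tag{20}$$

If $\nabla\cdot\mathbf v$ is bounded, integration by parts gives $\Phi(\mathbf v)=\int_B\nabla\cdot\mathbf v$. Thus $\Phi$ is the outward flux through $\partial B$. By Lemma 1, $\Phi(w\nabla\rho)=0$ for every Hölder function $w$.

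### B.4 Expansion of the charge

Lemma 1, applied to $\rho_s$, and Eq. (17) give $Q(\gamma_0+s)=\int\chi_sg_s$. We write $\chi_s=\chi+(\chi_s-\chi)$ and obtain

$$Q(\gamma_0+s)=\int_B\rho_s-\Phi(w_s\nabla\rho_s)+\int(\chi_s-\chi)g_s .$$

Since $\Phi(w_s\nabla\rho)=0$, we arrive at the exact identity

$$Q(\gamma_0+s)-Q(\gamma_0)=\int_Bh_s-\Phi(w_s\nabla h_s)+\int(\chi_s-\chi)g_s .\tag{21}$$

By Eqs. (18) and (20), replacing $w_s$ by $w_0$ in the second term changes it by $O(\|s\|^{1+\theta})$.

It remains to expand the last term. The compact set $Z\setminus\bigcup_qN_q$ lies in the union of the Bader regions, so $\chi_s=\chi$ on it for small $s$.

In $N_q$, the difference $\chi_s-\chi$ is confined to the slab between $\Sigma_q=\{z_0=0\}$ and $\{z_s=0\}$. Its signed thickness is $z'(s)/|\nabla z_0|+O(\|s\|^2)$, where $z'(s)$ is the part of $z_s-z_0$ linear in $s$. Across the slab, $g_s$ differs from its unperturbed value on $\Sigma_q$ by $O(\|s\|^\alpha)$. There is no edge contribution, because $\Sigma_q\cap\partial N_q$ is disjoint from $Z$.

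Equation (11) therefore holds with

$$W\cdot s=\int_Bh_s-\Phi(\zeta\mu\nabla h_s)+\sum_q(\chi_q^+-\chi_q^-)\int_{\Sigma_q\cap N_q}g_0\,\frac{z'(s)}{|\nabla z_0|}\,\mathrm dS .\tag{22}$$

The right side is real and linear in $s$, so it defines a Hermitian matrix $W$. As a derivative, $W$ is independent of $\zeta$ and $\theta$. Without shared points the sum is empty and $\zeta=1$ near $\partial B$, which gives Eq. (12). ∎

## C Energy tolerance derivation

We expand the VQE state as $\sum_kc_k\Psi_k$ with $c_0\ge0$. Tolerance $\delta$ means

$$\sum_{k\ge1}|c_k|^2(E_k-E_0)\le\delta .$$

Its trace distance from $\Psi_0$ is thus at most $\sqrt{\delta/\Delta}$. The occupation number of any orbital has spectrum in $[0,2]$, so $\|\gamma-\gamma_0\|\le2\sqrt{\delta/\Delta}$. This is Eq. (10).

Theorem 2 now gives

$$Q(\gamma)-Q(\gamma_0)=2\operatorname{Re}\sum_{k\ge1}c_k\langle\Psi_0|\hat W|\Psi_k\rangle+O\big(\delta^{(1+\theta)/2}\big).$$

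By the Cauchy-Schwarz inequality, the first term is at most $2\sqrt{R\delta}$ in modulus. For $R>0$, equality holds for

$$c_k=\sqrt{\delta/R}\;\frac{\langle\Psi_k|\hat W|\Psi_0\rangle}{E_k-E_0}.$$

This proves Eq. (13).

For both estimators we need one further consequence of Theorem 2. Let $\gamma$ lie in a bounded set, let $d\le1$, and put $D=d+\|\gamma-\gamma_0\|$. Inserting Eq. (11) into Eq. (6) gives

$$\|V-W\|\le CD^{1+\theta}/d .\tag{23}$$

For any $\gamma'$ with $\|\gamma'-\gamma_0\|\le CD$, Eqs. (11) and (23) together with $D\ge d$ give

$$\big|Q(\gamma)+V\cdot(\gamma'-\gamma)-Q(\gamma')\big|\le CD^{2+\theta}/d .\tag{24}$$

For the finite-field estimator, $d=\sqrt\delta$ and $D=O(\sqrt\delta)$. This remains true with a sampling error of order $\sqrt\delta$. In particular, $V$ is bounded as $\delta\to0$.

Let $E(x)$ be the ground-state energy of $\hat H+x\hat V$. Because of the gap, it extends to a bounded analytic function on a complex disk whose radius does not depend on $\delta$ [19]. Cauchy's estimates bound its derivatives uniformly, and $E'(0)=V\cdot\gamma_0$. The sum in Eq. (7) therefore equals

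$$V\cdot\gamma_0+O(\lambda^{2p}+\delta/\lambda)=V\cdot\gamma_0+O\big(\delta^{2p/(2p+1)}\big).$$

Equation (24) with $\gamma'=\gamma_0$ now yields Eq. (14). ∎

## D Measurement cost derivation

Let $\gamma_0$ be the 1-RDM of $\Psi$. Let the measured state $\Psi'$ have 1-RDM $\gamma'$ and satisfy $\|\Psi'-\Psi\|\le b/\sqrt n$. All estimates below are uniform in $\Psi'$.

**Upper bound.** We have $\|\gamma'-\gamma_0\|=O(d)$ with $d=m^{-1/2}$. The pilot estimate consists of means of independent bounded outcomes. Hoeffding's inequality therefore gives $\mathbb E D^j=O(d^j)$ for every fixed $j>0$.

Conditional on the pilot, the bias of $Q_{\rm ts}$ is the expression bounded in Eq. (24). Its mean square is

$$O(d^{2+2\theta})=O\big((\ln n/n)^{1+\theta}\big)=o(1/n).$$

The conditional variance is $\operatorname{Var}_{\Psi'}(\hat V)/(n-m)$. By Eq. (23), $\mathbb E\|V-W\|^2=O(d^{2\theta})$, so $\mathbb E\operatorname{Var}_{\Psi'}(\hat V)\to\sigma^2$. Since $m/n\to0$, part (i) follows.

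**Lower bound.** We may assume $\sigma>0$. Consider the states

$$\Psi_\xi=\cos\xi\,\Psi+\sin\xi\,\frac{(\hat W-\langle\hat W\rangle)\Psi}{\sigma},\qquad|\xi|\le a:=b/\sqrt n .$$

They are normalized, belong to the same sector as $\Psi$, and lie within distance $a$ of it. By Theorem 2, their charges are

$$Q(\gamma_0)+2\sigma\xi+o(n^{-1/2}).$$

The quantum Fisher information of this family is $4$ per copy. Any measurement on $n$ copies therefore has Fisher information at most $4n$ [20].

The van Trees inequality [21] states that the Bayes mean squared error is at least the reciprocal of the sum of the mean Fisher information and the information of the prior. The prior $a^{-1}\cos^2(\pi\xi/2a)$ on $[-a,a]$ has information $\pi^2/a^2$. Thus every estimator $\tilde\xi$ satisfies

$$\sup_{|\xi|\le a}\mathbb E(\tilde\xi-\xi)^2\ge\frac1{4n+\pi^2n/b^2}.$$

Given a charge estimator $\tilde Q$, we set $\tilde\xi=(\tilde Q-Q(\gamma_0))/(2\sigma)$. Minkowski's inequality gives

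$$\sqrt{\mathcal R_n}\ge\frac{2\sigma}{\sqrt{4n+\pi^2n/b^2}}-o(n^{-1/2}),$$

which is Eq. (15). ∎
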